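# A one-page proof that the price of anarchy of selfish ring routing is two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Doerr, Hu, Ma, van Stee and Winzen proved that atomic selfish routing on a ring, with linear latencies and maximum latency as social cost, has price of anarchy exactly 2. We give a one-page proof. It is a single weighted sum of equilibrium conditions and cost bounds, verified by two quadratic identities. The only property of the ring it uses is that each player's two paths are complementary. The theorem therefore holds for all congestion games in which each player chooses between a set of resources and its complement, a class that those authors asked about.

## 1. The result

A *complementary congestion game* has a finite set $E$ of resources and finitely many players. Each player has two strategies: a subset of $E$, which may depend on the player, and its complement. Each resource $e$ has a latency function $\ell_e$. The latencies are *linear* if $\ell_e(z)=a_ez+b_e$ with real $a_e,b_e\ge 0$.

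In a strategy profile $P=(P_i)_i$, the cost of player $i$ and the social cost are

$$c_i(P)=\sum_{e\in P_i}\ell_e\big(|\{j: e\in P_j\}|\big),\qquad M(P)=\max_i c_i(P).$$

A profile is a (pure) *Nash equilibrium* if no player can lower its cost by switching alone. The *price of anarchy* of a class of games is the supremum of $M(N)/\min_Q M(Q)$ over its games and their equilibria $N$.

*Selfish ring routing* is the special case in which $E$ is the link set of a cycle and each player chooses one of the two paths between its two terminals.

**Theorem 1.** *In a complementary congestion game with linear latencies, every Nash equilibrium $N$ and every profile $Q$ satisfy*
$$M(N)\le 2M(Q).$$
*The factor 2 is attained on a ring. In particular, the price of anarchy of selfish ring routing with linear latencies is 2.*

### Previous results

For general linear congestion games with $k$ players, the price of anarchy for this social cost is $\Theta(\sqrt k)$ [5]. For rings, Chen, Chen and Hu [2] gave the lower bound 2, and Chen, Chen, Hu and Hu [3] gave the upper bound 16.

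The tight upper bound 2 is due to Chen, Doerr, Hu, Ma, van Stee and Winzen [4]. Theirs is the only earlier proof I know. It considers the $h$ players whose equilibrium and optimal paths differ, and splits according to whether their equilibrium paths cover the ring. In the covering case it bounds the latency of the whole ring by a nonlinear program. That program is analysed by tables for $h=3,4,6$ and by Karush–Kuhn–Tucker conditions for $h\ge7$. The values $h=1,2,5$ need separate arguments.

### What is new

The main contribution is the proof in Section 2. It bounds the cost of one player directly, without passing through the latency of the whole ring, and gives that player's inequalities their own weights. It needs no ring geometry, no special choice of optimum, no optimization and no outside result. One formula covers everything except a trivial one-line case.

The extension from rings to complementary games is also new; it is raised as a question in the concluding remarks of [4]. Section 3, which Theorem 1 does not need, extends the bound to concave latencies and answers the question in [4] about polynomial latencies.

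Adding up equilibrium conditions and comparing resource by resource is the standard technique of [5]. The weights can be read as a dual solution in the sense of Bilò [1]. The idea of absorbing non-switching players into the latency functions is taken from [4].

## 2. Proof of Theorem 1

Fix a player $p$, and write $C=c_p(N)$ and $M=M(Q)$. We show that $C\le 2M$.

Let $J$ be the set of players $j\ne p$ with $N_j\neq Q_j$, and let $n=|J|$. For each resource $e$, define the following numbers.

- $x_e$ and $y_e$ count the players of $J$ who use $e$ in $N$ and in $Q$, respectively.
- $s_e,t_e\in\{0,1\}$ indicate whether $p$ uses $e$ in $N$ and in $Q$, respectively.
- $r_e$ counts the remaining players who use $e$. It is the same in $N$ and in $Q$.

Since $Q_j=E\setminus N_j$ for $j\in J$, we have
$$x_e+y_e=n\quad\text{for every } e.$$
Put $f_e(z)=\ell_e(z+r_e)$, which is again linear with nonnegative coefficients. The latency of $e$ is $f_e(x_e+s_e)$ in $N$ and $f_e(y_e+t_e)$ in $Q$.

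### The basic inequalities

The two strategies of $p$ are $Q_p$ and $E\setminus Q_p$. In $N$, player $p$ uses a cheaper one, so

$$C\le\sum_{e\notin Q_p}f_e(x_e+1)\qquad\text{and}\qquad C\le\sum_{e\in Q_p}f_e(x_e+1).\tag{1}$$

No player $j\in J$ gains by switching from $N_j$ to $Q_j$. Summing over $J$ gives

$$\sum_{e\in E}\big[x_ef_e(x_e+s_e)-y_ef_e(x_e+s_e+1)\big]\le0.\tag{2}$$

In $Q$, player $p$ pays at most $M$, and the players of $J$ together pay at most $nM$:

$$\sum_{e\in Q_p}f_e(y_e+1)\le M\qquad\text{and}\qquad\sum_{e\in E}y_ef_e(y_e+t_e)\le nM.\tag{3}$$

If $n\le1$, then $f_e(x_e+1)\le f_e(2)\le2f_e(1)\le 2f_e(y_e+1)$, and (1) and (3) give $C\le2M$. So assume $n\ge2$.

### One resource

**Lemma 2.** *Let $f(z)=az+b$ with $a,b\ge0$. Let $x,y\ge0$ be integers with $n=x+y\ge2$, let $s,t\in\{0,1\}$, and put*
$$G=3yf(y+t)+2\big[xf(x+s)-yf(x+s+1)\big].$$
*Then*
$$(n-\tfrac32)\,f(x+1)\le G\qquad\text{if } t=0,\tag{a}$$
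$$(n+1)\,f(x+1)\le G+(n-1)f(y+1)\qquad\text{if } t=1.\tag{b}$$

*Proof.* Both claims are linear in $f$, so it suffices to check $f=1$ and $f(z)=z$. For $f=1$ we have $G=2x+y\ge n$, and both claims follow.

Now let $f(z)=z$ and write $u=x-y$. Then
$$G=2x^2-2xy+3y^2-2y+3ty+2su.$$

In (a), twice the difference between the right and left sides is
$$2x^2-6xy+6y^2+x-6y+3+4su=(x-2y+1)^2+(y-1)(y-2)+u(u-1+4s).$$
The middle term on the right is nonnegative because $y$ is an integer. If $u\ge0$, so is the last term. If $u<0$, then $y\ge2$ and $x-2y+1=u-(y-1)\le-2$. The square is then at least $4$, while the last term is at least $u(u+3)\ge-2$.

In (b), the difference between the right and left sides is
$$x^2-2xy+4y^2-x-2+2su=u(u-1+2s)+(y-1)(3y+2).$$
The first term on the right is a product of consecutive integers, so it is nonnegative. If $y\ge1$, so is the second. If $y=0$, then $u=n\ge2$, so the first term is at least $2$ and the second equals $-2$. ∎

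### Summing over the resources

Let $G_e$ be the quantity $G$ for resource $e$. By (2) and (3), $\sum_eG_e\le3nM$. Now use (1), then (a) outside $Q_p$ and (b) on $Q_p$, and finally (3):

$$
\begin{aligned}
(2n-\tfrac12)\,C
&\le(n-\tfrac32)\sum_{e\notin Q_p}f_e(x_e+1)+(n+1)\sum_{e\in Q_p}f_e(x_e+1)\\
&\le\sum_{e\in E}G_e+(n-1)\sum_{e\in Q_p}f_e(y_e+1)\\
&\le 3nM+(n-1)M=(4n-1)\,M.
\end{aligned}
$$

Hence $C\le2M$. Since $p$ was arbitrary, $M(N)\le 2M(Q)$.

### Tightness

The lower bound is due to [2]; we include an example for completeness. Take a triangle whose links $e_1,e_2,e_3$ have latencies $z$, $z$ and $1$. For $i=1,2$, player $i$ connects the two ends of $e_i$.

If both players take their direct link, each pays $1$. If both take the long way, each pays $2$. The latter profile is an equilibrium, because a player who switches shares its direct link with the other player and again pays $2$. ∎

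## 3. Other latency functions

The same proof covers all nonnegative nondecreasing concave latencies, and somewhat more.

**Proposition 3.** *The bound $M(N)\le2M(Q)$ holds in every complementary congestion game in which each $\ell_e:\mathbb Z_{\ge0}\to\mathbb R_{\ge0}$ is nondecreasing and $\ell_e(z)/z$ is nonincreasing for $z\ge1$.*

*Proof.* The shifted functions $f_e$ inherit both properties, since
$$\frac{f_e(z)}{z}=\frac{\ell_e(z+r_e)}{z+r_e}\Big(1+\frac{r_e}{z}\Big).$$
Inequalities (1)–(3) and the case $n\le1$ are unchanged. It remains to prove Lemma 2 for a function $f$ with these properties.

Suppose first that $y+t\le x+1$. Let $g(z)=zf(x+1)/(x+1)$. Then $g(z)\le f(z)$ for $z\le x+1$, and $g(z)\ge f(z)$ for $z\ge x+1$. Replacing $f$ by $g$ therefore leaves the left sides of (a) and (b) unchanged and does not increase the right sides. The claims follow from the linear case.

Suppose now that $y+t\ge x+2$. Then $f(y+t)\ge f(x+s+1)\ge f(x+1)$. Also $2f(x+s)\ge f(x+1)$ whenever $x\ge1$. Hence
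$$G\ge yf(x+1)+xf(x+1)=nf(x+1).$$
This gives (a). It also gives (b), because for $t=1$ we have $(n-1)f(y+1)\ge f(x+1)$. ∎

The concluding remarks of [4] also ask whether the price of anarchy on rings is exactly $2^d$ for polynomial latencies of degree $d$. It is not.

**Proposition 4.** *For every $d\ge2$, the price of anarchy of ring routing with polynomial latencies of degree $d$ is at least $2^{d+1}$.*

*Proof.* Take a triangle with latency $z^d$ on every link, and one player for each pair of vertices. If all players take their direct link, each pays $1$. If all take the long way, every link has load $2$ and each player pays $2^{d+1}$. A player who switches pays $3^d\ge2^{d+1}$, so this profile is an equilibrium. ∎
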